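# $t$-wise Independence of Block Ciphers with Algebraic S-boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Substitution-permutation networks with a fixed algebraic S-box over $\mathbb F_q$ and independent round keys are shown to be almost $t$-wise independent for $t>2$. For the inversion S-box in characteristic two, acting on $w\ge2$ words with a dense mixing layer, $40wt$ rounds suffice for all $t$ up to order $q^{1/4}/\sqrt w$. For the cipher MiMC, $t$ rounds suffice for all $t$ up to order $\sqrt{\log q}$. No cipher of this type can do with fewer than $t-1$ rounds.

The proofs treat $t$ simultaneous encryptions as a polynomial Markov chain and study the Zariski closures of its reachable sets.

## 1 Introduction

Most block ciphers alternate three operations: the addition of a round key, a fixed non-linear S-box applied to each word, and a fixed linear mixing layer. An unconditional proof of pseudorandomness is out of reach. One therefore asks whether such a cipher, given independent round keys, is almost $t$-wise independent, meaning that any $t$ distinct inputs are sent to $t$ almost uniform distinct outputs. This excludes every statistical attack that examines $t$ texts. The property was studied for random reversible circuits in [10], and Liu, Tessaro and Vaikuntanathan [16] took it up for concrete ciphers.

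They proved pairwise independence for networks with the inversion S-box, for AES and for MiMC [1]. Sharper pairwise bounds appear in [2]. For $t>2$ they showed that $t+o(t)$ rounds suffice for *most* choices of the round permutations, and they left concrete ciphers open. The later results for $t>2$ that we know of concern secret random S-boxes, or a modified cipher from which most mixing layers have been removed [12, 15]. For a general $t$, the second route needs a number of rounds that grows at least linearly in the field size $q$. To our knowledge, no comparable result was available for the unmodified ciphers, even for $t=3$. We settle the problem for the two standard algebraic S-boxes over large fields.

The method comes from the work of Boussama, Fuchs and Stelzer [4] on multivariate GARCH processes, which builds on Mokkadem [19]. They consider a recursion whose noise has much lower dimension than its state. The Zariski closures of the reachable sets are irreducible varieties, so they can grow only finitely often. Once they stop growing, the map from noise to state is dominant, and the law of the state is absolutely continuous on the limiting variety. Encrypting $t$ texts under the same keys is a recursion of this kind. Over a finite field, absolute continuity is replaced by a point count, and the main task is to show that the varieties do not stop growing too early.

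For power S-boxes we carry this out on the space of $t$-tuples. For inversion we carry it out in a $2\times2$ matrix group, where the degrees do not depend on $t$, and then transfer the result to $t$-tuples by operator estimates. Several other known ideas enter that part:

- the generation of algebraic groups by irreducible subsets [3, 11];
- the use of large representation degrees [8, 21];
- the comparison of subgroup averages, as in [6, 14];
- the Feistel argument of Luby and Rackoff [17], in the form given by Naor and Reingold [20].

Section 2 defines the ciphers, states the main theorem and discusses it. Section 3 develops the algebraic geometry, and Section 4 proves the main theorem. The standard results we use are stated in the appendices.

### Notation

The field $\mathbb F_q$ has characteristic $p$ and algebraic closure $k$. Varieties are taken over $k$, and a bar denotes Zariski closure. We write $\mu_d$ for the group of $d$-th roots of unity in $k$.

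A $t$-tuple of vectors of length $w$ is written as a $t\times w$ matrix whose rows are the vectors. Maps on vectors act on such matrices row by row. We write $\Delta X$ for the differences between the rows of $X$ and its first row. The symbol $\|\cdot\|$ denotes the operator norm on $\ell^2$, and $C$ denotes absolute constants.

## 2 $t$-wise Independence of Substitution-Permutation Networks

Fix a permutation of $\mathbb F_q$, called the S-box, and let $S$ apply it to each of the $w$ words of a vector in $\mathbb F_q^w$. Fix $M\in GL_w(\mathbb F_q)$. Let $\Omega$ be the set of $t\times w$ matrices over $\mathbb F_q$ with distinct rows. Encrypting the rows of $x\in\Omega$ with independent uniform keys $\kappa_0,\kappa_1,\ldots\in\mathbb F_q^w$ gives the Markov chain

$$X_0=x+\kappa_0,\qquad X_r=MS(X_{r-1})+\kappa_r, \tag{2.1}$$

where the same key is added to every row. We write $G$ for the group of these translations.

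**Definition 2.1.** Let $\varepsilon_r(t)$ be the maximum over $x\in\Omega$ of the total variation distance between the law of $X_r$ and the uniform law on $\Omega$. The $r$-round cipher is *$\varepsilon$-close to $t$-wise independent* if $\varepsilon_r(t)\le\varepsilon$.

We consider two families of ciphers.

- **(H1)** The S-box is $y\mapsto y^d$, where $d\ge2$ and $\gcd(d,p(q-1))=1$. The matrix $M$ has no zero entry.
- **(H2)** The number $q$ is even and $w\ge2$. The S-box is $\operatorname{inv}(y)=1/y$, with $\operatorname{inv}(0)=0$. Neither $M$ nor $M^{-1}$ has a zero entry, and $M_{ji}(M^{-1})_{ij}\ne1$ for at least one pair $(i,j)$.

MiMC is the case $w=1$, $M=1$, $d=3$ of (H1). Networks as in (H2) are the AES-like designs studied in [16, 18]. If $w$ is even, every MDS matrix (one whose square submatrices are all invertible) satisfies (H2). Indeed, $\sum_jM_{ji}(M^{-1})_{ij}=1$, and an even number of ones sums to zero.

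**Theorem 2.2.** *Let $2\le t\le q^w$.*

*(i) Assume (H1). Put $r=t$ if $w=1$, and $r=t+\lceil t\ln w\rceil+1$ if $w\ge2$. Then*
$$\varepsilon_r(t)\le 2\,d^{13rwt/12}\,q^{-1/4}.$$

*(ii) There is an absolute constant $C$ such that, under (H2) and for all $r\geq 1$,*
$$\varepsilon_r(t)\le\tfrac12\,q^{wt/2}\Big(\frac{Cwt^2}{q}\Big)^{\lfloor r/2\rfloor/10}.$$
*In particular, $\varepsilon_{40wt}(t)\le q^{-wt/2}$ whenever $Cwt^2\le\sqrt q$.*

*(iii) For every S-box and every $M$, if $t^2\le q^w$ and $r\le t-2$, then $\varepsilon_r(t)\ge1-2q^{-w}$.*

**Remark 2.3.**

(i) By part (iii), the round count for MiMC is within one of the optimum. For fixed $w$, the other round counts are optimal up to a constant factor.

(ii) Part (ii) reaches the birthday bound for one word. If $Cwt^2\le q/2$, then $O(wt\log q+\log(1/\varepsilon))$ rounds give error $\varepsilon$.

(iii) The error $\varepsilon_r(t)$ is non-increasing in $r$. The $mr$-round cipher has the law of a composition of $m$ independent $r$-round ciphers, so $2\varepsilon_{mr}(t)\le(2\varepsilon_r(t))^m$ (cf. [13]). For MiMC with $q=2^{129}$, its usual 82 rounds and independent keys, part (i) gives $\varepsilon_{82}(3)<2^{-400}$ and $\varepsilon_{82}(4)<2^{-56}$.

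(iv) The theorem concerns large words and independent keys. It gives no bound for AES itself, whose words have eight bits, whose S-box includes an $\mathbb F_2$-affine map, and whose mixing layer is sparse. For power S-boxes we do not know how to treat $t$ beyond order $\sqrt{\log q}$.

The reachable sets may fail to fill the space, so some hypotheses are needed.

**Example 2.4.** If $d=p$, the S-box is additive and $\Delta X_r$ does not depend on the keys. The chain stays on a variety of dimension $w$.

**Example 2.5.** Take $w=1$, the inversion S-box and $t=4$. With probability at least $1-4r/q$, no zero enters the S-box during $r$ rounds. In that case the cross-ratio of the four texts is preserved. Hence $\varepsilon_r(4)\ge1-4r/q-1/(q-3)$, and order $q$ rounds are needed (cf. [12]). By Theorem 2.2(ii), a second word removes this obstruction.

## 3 Polynomial Markov Chains over Finite Fields

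### 3.1 Properties of the Image Measure

The first result is a finite-field counterpart of the absolute continuity theorems in [4, 19].

**Theorem 3.1.** *Let $\Phi:\mathbb A^R\to\mathbb A^N$ be a dominant polynomial map defined over $\mathbb F_q$, with components of degree at most $D$. Put $\delta=D^N$.*

*(i) There is a set $B\subseteq\mathbb F_q^R$ with $|B|\le\delta q^{R-1}$ such that at most $\delta q^{2R-N}$ pairs $\kappa,\kappa'\in\mathbb F_q^R\setminus B$ satisfy $\Phi(\kappa)=\Phi(\kappa')$.*

*(ii) Suppose also that $R\le\delta$ and that the generic fibre of $\Phi$ is geometrically irreducible. For uniform $\kappa$, the law of $\Phi(\kappa)$ is within $2\delta^{13/12}q^{-1/4}$ of the uniform law on $\mathbb F_q^N$ in total variation.*

*Proof.* (i) Let $Y=\{(\kappa,\kappa'):\Phi(\kappa)=\Phi(\kappa')\}$. By Theorem A.1, the degrees of its irreducible components sum to at most $\delta$.

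Call a component *principal* if its first projection is dense in $\mathbb A^R$. Principal components correspond to the components of the generic fibre of $\Phi$ after extension of scalars to $k(\kappa)$. They therefore have dimension $m=2R-N$.

Let $B$ consist of the $\mathbb F_q$-points in the closures of the first projections of all other components. Theorem A.1 gives $|B|\le\delta q^{R-1}$. A pair in $Y$ with $\kappa\notin B$ lies on a principal component, and these have at most $\delta q^m$ rational points in total.

(ii) Put $\theta=\delta^{13/12}q^{-1/4}$. We may assume $\theta\le1/2$, so that $q\ge16\delta^{13/3}>2(m+1)\delta^2$. There is now exactly one principal component. It is stable under Frobenius and hence defined over $\mathbb F_q$. By Theorem A.2 it has at most $(1+\theta^2+5\theta^4)q^m$ rational points.

Let $\nu(y)=q^{-R}\,\#\{\kappa\notin B:\Phi(\kappa)=y\}$. This measure has mass $1-\beta$ with $\beta\le\delta/q\le\theta^4$. By the Cauchy–Schwarz inequality,

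$$\Big(\sum_y|\nu(y)-q^{-N}|\Big)^2\le q^N\sum_y\nu(y)^2-2(1-\beta)+1\le\theta^2+7\theta^4\le3\theta^2 .$$

The total variation distance is thus at most $(\theta^4+\sqrt3\,\theta)/2\le\theta$. ∎

### 3.2 The Varieties of States for Power Maps

In this subsection and the next we assume (H1) and fix $x\in\Omega$. We regard the keys as variables over $k$ and let $V_r\subseteq\mathbb A^{t\times w}$ be the Zariski closure of the set of values of $X_r$.

Call a variety $V\subseteq\mathbb A^{t\times w}$ *admissible* if it is irreducible and $G$-invariant, and each column of its generic point has $t$ distinct entries. Call it *free in column $j$* if it is invariant under adding arbitrary vectors of $k^t$ to that column. We shall use the following consequence of $p\nmid d$:

$$(y+s)^d-(y'+s)^d\ \text{ has degree } d-1\ge1 \text{ in } s\text{ whenever } y\ne y'. \tag{3.1}$$

**Lemma 3.2.** *The variety $V_r$ is admissible for $r\ge1$. If $w=1$, so is $V_0$.*

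*Proof.* The variety $V_r$ is irreducible because it is the closure of an image of affine space. It is $G$-invariant because of the last key. The assertion about $V_0$ is clear.

For $r\ge1$, give $\kappa_0,\dots,\kappa_{r-2}$ values in $\mathbb F_q$. Then $X_{r-1}=y+\kappa_{r-1}$ with $y\in\Omega$. In column $i$ of $X_r$, rows $a\neq a'$ differ by

$$\sum_jM_{ij}\big[(y_{aj}+\kappa_{r-1,j})^d-(y_{a'j}+\kappa_{r-1,j})^d\big].$$

The summands involve different variables, and at least one is non-constant by (3.1). So the difference is not identically zero. ∎

Let $S_j$ apply the S-box to column $j$ only, and let $G_j\subseteq G$ be the translations of that column. For admissible $V$, put $V^{(j)}=\overline{G_jS_j(V)}$. This variety is irreducible. It is $G$-invariant, because $S_j$ commutes with $G_i$ for $i\ne j$. By (3.1) it is admissible. The next lemma shows that growth can stop only in a column that is already free.

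**Lemma 3.3.** *Let $V$ be admissible. Either $\dim V^{(j)}=\dim V+1$, or $\dim V^{(j)}=\dim V$ and $V^{(j)}$ is free in column $j$.*

*Proof.* The map $S_j$ is finite, so $V'=S_j(V)$ is closed and irreducible, of the same dimension as $V$. If the first alternative fails, then $V^{(j)}=V'$, and $V'$ is admissible.

We claim that $S_j^{-1}(V')$ is irreducible. Since $V'$ is $G_j$-invariant, its function field has the form $E(z)$, and the entries of column $j$ are $z+c_1,\dots,z+c_t$ with distinct $c_a\in E$. The preimage is defined by the ring

$$k[V'][T_1,\dots,T_t]\big/(T_a^d-z-c_a:\ 1\le a\le t).$$

This ring is free over $k[V']$, so it embeds in its tensor product with $E(z)$. That tensor product is a field by Theorem A.4, which proves the claim.

The preimage contains $V$ and has the same dimension, so $V=S_j^{-1}(V')$. Hence $V$ is invariant under multiplying the entries of column $j$ by any $\zeta\in\mu_d^t$. It is also invariant under adding $s(1,\dots,1)$ to that column, for all $s\in k$. By conjugation it is invariant under adding $s\zeta$. The vectors $\zeta\in\mu_d^t$ span $k^t$, so $V$ is free in column $j$. The same then holds for $V'$. ∎

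**Proposition 3.4.** *For $r$ as in Theorem 2.2(i), we have $V_{r-1}=\mathbb A^{t\times w}$.*

*Proof.* Since $M$ normalises $G$, we obtain $V_{\rho+1}$ from $V_\rho$ by applying the operations $V\mapsto V^{(j)}$ for $j=1,\dots,w$ and then applying $M$.

Suppose that $V_\rho$ is admissible and that $f$ of these $w$ operations do not raise the dimension. Freeness in one column survives the operations on the others. Before $M$ is applied, the resulting variety is therefore $G$-invariant and free in $f$ columns. Its codimension is at most $(w-f)(t-1)$. With $c_\rho=\operatorname{codim}V_\rho$, this gives

$$c_{\rho+1}\le(t-1)(w-f)=(t-1)(c_\rho-c_{\rho+1}),$$

that is, $c_{\rho+1}\le(1-1/t)c_\rho$. In particular, the integer $c_\rho$ decreases strictly until it vanishes.

If $w=1$, then $c_0=t-1$ and so $c_{t-1}=0$. If $w\ge2$, then $c_1\le w(t-1)$. After $\lceil t\ln w\rceil$ further rounds the codimension is at most $t-1$, and after another $t-1$ rounds it is zero. ∎

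### 3.3 Irreducibility of the Fibres

Over a finite field, a dominant map can miss a positive proportion of the points. One more round rules this out.

**Proposition 3.5.** *If $r\ge2$ and $V_{r-1}=\mathbb A^{t\times w}$, then the map $(\kappa_0,\dots,\kappa_r)\mapsto X_r$ is dominant and has geometrically irreducible generic fibre.*

*Proof.* Dominance is clear. Put $K=k(\kappa_0,\dots,\kappa_{r-1})$, $\xi=X_{r-1}$ and $\eta=S(\xi)$. The entries of $\xi$ are algebraically independent, and so are those of $\eta$. If $z'$ is the first row of $X_r$, then

$$k(\kappa_0,\dots,\kappa_r)=K(z'),\qquad k(X_r)=k(\Delta\eta)(z').$$

Let $E$ be the separable algebraic closure of $k(\Delta\eta)$ in $K$. It is finite over $k(\Delta\eta)$. By Theorem A.3, it suffices to show that $E=k(\Delta\eta)$. We study the compositum $F=E\,k(\xi)\subseteq K$.

(1) *Roots of unity act on $F$.* Let $y$ be the first row of $\eta$. The entries of $\eta$ are pairwise non-associate linear polynomials in $y$ over $k(\Delta\eta)$. By Theorem A.4, both $k(\xi)/k(\eta)$ and $F/E(y)$ are Galois with group $\mu_d^{t\times w}$, which acts on $\xi$ by entrywise multiplication. Comparing degrees gives

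$$[F:k(\xi)]=[E(y):k(\eta)]=[E:k(\Delta\eta)]. \tag{3.2}$$

(2) *Key translations act on $F$.* Let $z$ be the first row of $\xi$, and let $K'=k(\kappa_0,\dots,\kappa_{r-2})$. Then $K=K'(z)$, $k(\xi)=k(\Delta\xi)(z)$ and $k(\Delta\xi)\subseteq K'$. Let $F'$ be the separable algebraic closure of $k(\Delta\xi)$ in $K'$. Since $F$ is finite and separable over $k(\xi)$, Theorem A.3 shows first that $F\subseteq F'(z)$. It then shows that $F=F_0(z)$ for a field $F_0$ between $k(\Delta\xi)$ and $F'$.

(3) *All translations act on $F$.* Let $s$ be a $t\times w$ matrix of new indeterminates. Let $\Lambda$ be the set of $a\in k(s)^{t\times w}$ for which $\xi\mapsto\xi+a$ extends to a $k(s)$-automorphism of $F(s)$. This is an additive group.

By (2), $\Lambda$ contains every matrix whose rows are all equal: translate $z$ and fix $F_0$. By (1) and conjugation, $\Lambda$ is stable under entrywise multiplication by $\mu_d^{t\times w}$. Multiply a single entry of a matrix with equal rows by some $\zeta\neq1$, and subtract the original matrix. This shows that $\Lambda$ contains every matrix with a single non-zero entry. Hence $\Lambda=k(s)^{t\times w}$.

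(4) *Conclusion.* There is thus an automorphism $\sigma$ of $F(s)$ with $\sigma(\xi)=\xi+s$. Write $\xi'=\xi+s$. Then $F(s)=F(\xi')$, and the entries of $\xi'$ are algebraically independent over $F$. Since $k$ is algebraically closed, Theorem A.3 shows that $k(\xi')$ is algebraically closed in $F(\xi')$. But $\sigma(F)$ is algebraic over $k(\xi')$. So $\sigma(F)=k(\xi')$ and $F=k(\xi)$. Now (3.2) gives $E=k(\Delta\eta)$. ∎

### 3.4 The Varieties of States for Two Tori

The next chain lives in $GL_2$. For a subgroup $H$ of a finite group with a given unitary representation, write $P_H=|H|^{-1}\sum_{h\in H}h$. This is the orthogonal projection onto the $H$-invariant vectors.

**Proposition 3.6.** *Let $q\ge4$, and let $E_1,E_2$ be $2\times2$ idempotents of rank one over $\mathbb F_q$ without a common eigenline. Put*
$$D_i(\lambda)=I+(\lambda-1)E_i,\qquad D_i=\{D_i(\lambda):\lambda\in\mathbb F_q^*\}.$$
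*In every unitary representation of $L=GL_2(\mathbb F_q)$,*
$$\|(P_{D_1}P_{D_2})^3-P_L\|\le Cq^{-1/2}.$$

*Proof.* Let $W_m$ be the Zariski closure, in the space $\mathbb A^4$ of $2\times2$ matrices, of the set of products

$$D_1(\lambda_1)D_2(\lambda_2)\cdots D_1(\lambda_{2m-1})D_2(\lambda_{2m}),\qquad\lambda_i\in k.$$

These varieties are irreducible. They form an ascending chain because $D_i(1)=I$. If $W_m=W_{m+1}$, then $W_mW_1\subseteq W_m$, and the chain is constant from that point on.

The two tori meet only in $I$, so $\dim W_1=2$. The chain has therefore stopped by $m=3$, and $W_3$ is closed under multiplication. By Theorem A.5, $W_3\cap GL_2(k)$ is a connected algebraic group. It has no invariant line, so it contains $SL_2(k)$. Its determinant is surjective, so $W_3=\mathbb A^4$.

Apply Theorem 3.1(i) to the product map, with $R=D=6$ and $N=4$. For uniform $\lambda_i\in\mathbb F_q^*$, the law of the product splits as $\nu+\nu'$, where $\nu'$ has mass at most $C/q$ and $\sum_g\nu(g)^2\le Cq^{-4}$. The associated operator is $(P_{D_1}P_{D_2})^3$. By Theorem B.1, its norm is at most $Cq^{-1/2}$ in every irreducible representation of degree greater than one. In a non-trivial representation of degree one, $P_{D_1}=0$. In the trivial representation, both operators in the statement equal $1$. ∎

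## 4 Proof of the Main Theorem 2.2

### 4.1 Power Maps and the Lower Bound

We shall use twice the following observation. For a law supported on $\Omega$, the total variation distance to the uniform law on $\Omega$ is at most the distance to the uniform law on $\mathbb F_q^{t\times w}$. This holds because the former law is pointwise larger on $\Omega$.

*Proof of part (i).* By Propositions 3.4 and 3.5, the map from the keys to $X_r$ is dominant with geometrically irreducible generic fibre. It has $R=w(r+1)$ variables and $N=wt$ components of degree at most $d^r$. Thus $\delta=d^{rwt}\ge R$, and Theorem 3.1(ii) gives the bound. ∎

*Proof of part (iii).* The state $X_r$ takes at most $q^{w(r+1)}\le q^{w(t-1)}$ values. On the other hand, $|\Omega|\ge q^{wt}/2$ when $t^2\le q^w$. ∎

### 4.2 Some Results on Projections

From now on we assume (H2). By enlarging $C$, we may also assume $q\ge4$ and $wt^2\le q$.

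A permutation $g$ of $\mathbb F_q^w$ acts unitarily on $\ell^2(\Omega)$ by $g\delta_x=\delta_{gx}$. Let $\Pi$ be the orthogonal projection onto the constants. Put

$$P=P_G,\qquad A=PSP.$$

The operator $A$ is self-adjoint because $S$ is an involution. Since $M$ commutes with $P$, the law of $X_r$ is $(MA)^r\delta_x$ for $r\geq1$. Hence

$$\varepsilon_r(t)\le\tfrac12|\Omega|^{1/2}\,\|AMA-\Pi\|^{\lfloor r/2\rfloor}. \tag{4.1}$$

**Lemma 4.1.**

*(i) Let $K,K'$ be doubly stochastic. If $K\delta_x$ and $K'\delta_x$ are within $\varepsilon$ in total variation for every $x$, then $\|K-K'\|\le2\sqrt\varepsilon$.*

*(ii) Let $Q_0,Q_1,Q_2$ be orthogonal projections with $Q_0\le Q_1$ and $Q_0\le Q_2$. Then*
$$\|(Q_1Q_2)^m-Q_0\|=\|Q_1Q_2-Q_0\|^{2m-1}.$$

*(iii) Let $U$ be an abelian group of permutations of $\mathbb F_q^w$, normalised by a group $H$, and let $U'\subseteq U$ be a subgroup. Suppose that each non-trivial character of $U$ occurring in $\ell^2(\Omega)$ is trivial on $hU'h^{-1}$ for at most a proportion $\varepsilon$ of all $h\in H$. Then*
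$$\|(P_{U'}-P_U)P_H\|\le\sqrt\varepsilon.$$

*Proof.* (i) The difference has norm at most $2\varepsilon$ on $\ell^1$ and at most $2$ on $\ell^\infty$. Interpolate between these bounds.

(ii) With $Y=(Q_1-Q_0)(Q_2-Q_0)=Q_1Q_2-Q_0$, we have $(Q_1Q_2)^m-Q_0=(YY^*)^{m-1}Y$. Now use the singular value decomposition of $Y$.

(iii) The difference $P_{U'}-P_U$ is a projection. The square of the norm in question therefore equals

$$\|P_H(P_{U'}-P_U)P_H\|=\big\|P_H\big(\mathbb E_h\,P_{hU'h^{-1}}-P_U\big)P_H\big\|.$$

The middle operator is diagonal with respect to the characters of $U$, and its eigenvalues lie in $[0,\varepsilon]$. ∎

### 4.3 From Inversions to Diagonal Matrices

Let $T$ be the group of invertible diagonal $w\times w$ matrices over $\mathbb F_q$.

**Proposition 4.2.** $\|A-P_TA\|\le C(wt/q)^{1/4}$.

*Proof.* In characteristic two, for $a\ne0$ and $y\notin\{0,1/a\}$,

$$\operatorname{inv}(\operatorname{inv}(y)+a)=\frac{y}{1+ay}=\frac1a+a^{-2}\operatorname{inv}\Big(y+\frac1a\Big). \tag{4.2}$$

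Let $\tau_a$ be translation by $a\in\mathbb F_q^w$, so that $A^2=\mathbb E_a\,PS\tau_aSP$. Suppose that $a$ has no zero entry, and put $h_a=\operatorname{diag}(a_j^{-2})$.

After the first application of $P$, each of the $wt$ entries is uniform. So (4.2) applies to all of them, except with probability at most $2wt/q$. The two translations on the right of (4.2) are absorbed by the neighbouring factors $P$. From every starting point, $PS\tau_aSP$ and $Ph_aSP$ are therefore within $2wt/q$ in total variation.

The vector $a$ has a zero entry with probability at most $w/q$. Conditionally on the opposite event, $h_a$ is uniform on $T$, because squaring is bijective. Also $P_T$ commutes with $P$. Lemma 4.1(i) now gives $\|A^2-P_TA\|\le2(3wt/q)^{1/2}$. Finally,

$$\|(1-P_T)A\|^2=\|(1-P_T)A^2(1-P_T)\|\le\|(1-P_T)(A^2-P_TA)\|\le2(3wt/q)^{1/2}.\qquad∎$$

### 4.4 From Diagonal Matrices to Transvections

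Put $T'=MTM^{-1}$. Choose $(i,j)$ as in (H2) and renumber the words so that $j=1$. Let $u$ be the $i$-th column of $M$, and let $v$ be the $i$-th row of $M^{-1}$. These vectors have no zero entries, and they satisfy $v\cdot u=1$ and $u_1v_1\ne1$.

Here and below, $y=(y_1,\dots,y_w)$ denotes a single text. Define the abelian groups

$$U_c=\{y\mapsto y+y_1\alpha\},\qquad U_r=\{y\mapsto y+(\alpha\cdot y)e_1\},$$

where $\alpha$ runs through the vectors in $\mathbb F_q^w$ with $\alpha_1=0$. Both groups are normalised by $T$.

**Proposition 4.3.** *For $U=U_c$ and for $U=U_r$, we have $\|(1-P_U)P_TP_{T'}\|\le Cq^{-1/10}$.*

*Proof.* Since $u_1v_1\ne1$, the space $\mathbb F_q^w$ is the direct sum of the plane spanned by $e_1,u$ and the subspace $\{y_1=v\cdot y=0\}$. Let $L\cong GL_2(\mathbb F_q)$ consist of the linear maps that preserve the plane and fix this subspace pointwise.

The idempotents $y\mapsto y_1e_1$ and $y\mapsto(v\cdot y)u$ define tori $D_1\subseteq T\cap L$ and $D_2\subseteq T'\cap L$, as in Proposition 3.6. In the plane, the eigenlines of the first are spanned by $e_1$ and $u-u_1e_1$. Those of the second are spanned by $u$ and $e_1-v_1u$. These four lines are distinct because $u_1v_1\notin\{0,1\}$.

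Proposition 3.6 and Lemma 4.1(ii) give $\|P_{D_1}P_{D_2}-P_L\|\le Cq^{-1/10}$. Since $P_TP_{T'}=P_TP_{D_1}P_{D_2}P_{T'}$, we obtain

$$\|P_TP_{T'}-P_TP_LP_{T'}\|\le Cq^{-1/10}. \tag{4.3}$$

Let $U'\subseteq U$ be the subgroup in which $\alpha$ is a multiple of $u-u_1e_1$ if $U=U_c$, and a multiple of $v-v_1e_1$ if $U=U_r$. In both cases $U'\subseteq L$.

Conjugation by a uniform element of $T$ turns $U'$ into the line spanned by a uniform vector in $(\mathbb F_q^*)^{w-1}$. A non-trivial character of $U$ has the form $\psi(\beta\cdot\alpha)$, where $\psi$ is a fixed non-trivial additive character and $\beta\ne0$. It is trivial on that line with probability at most $1/(q-1)$. By Lemma 4.1(iii) and taking adjoints,

$$\|P_T(P_{U'}-P_U)\|\le(q-1)^{-1/2}.$$

Thus $P_TP_LP_{T'}=P_TP_{U'}P_LP_{T'}$ is within $(q-1)^{-1/2}$ of $P_TP_UP_LP_{T'}=P_UP_TP_LP_{T'}$. The last operator is annihilated by $1-P_U$. Together with (4.3), this proves the claim. ∎

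### 4.5 From Transvections to Random Feistel Rounds

Let $\mathcal F$ be the abelian group of all maps $y\mapsto y+\varphi(y_1)$, where $\varphi:\mathbb F_q\to\mathbb F_q^w$ is an arbitrary function with first component zero. Then $P_{\mathcal F}$ is a Feistel round with a uniformly random round function.

**Proposition 4.4.** $\|(P_{U_c}-P_{\mathcal F})A\|\le(2t/q)^{1/2}$.

*Proof.* Let $\hat U\subseteq\mathcal F$ consist of the maps with $\varphi(y_1)=y_1\alpha+\gamma$. The operator $A$ absorbs translations, so $P_{U_c}A=P_{\hat U}A$.

Operations on different words commute. Hence $A=P_{G_1}S_1P_{G_1}A'$, where $A'$ is a contraction acting on the other words. The group $G_1$ normalises $\hat U$ and $\mathcal F$, and $S_1$ normalises $\mathcal F$. It follows that

$$\|(P_{\hat U}-P_{\mathcal F})A\|\le\|(P_{\hat U}-P_{\mathcal F})S_1P_{G_1}\|=\|(P_{S_1\hat US_1}-P_{\mathcal F})P_{G_1}\|.$$

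We apply Lemma 4.1(iii) with $H=G_1$. The conjugates of $S_1\hat US_1$ are indexed by $b\in\mathbb F_q$ and consist of the maps with $\varphi(y_1)=\operatorname{inv}(y_1+b)\alpha+\gamma$.

On each of its orbits in $\Omega$, the group $\mathcal F$ acts through the values of $\varphi$ at no more than $t$ points. A non-trivial character occurring in $\ell^2(\Omega)$ therefore has the form

$$\varphi\mapsto\psi\Big(\sum_{a=1}^m\beta_a\cdot\varphi(z_a)\Big),$$

where $m\le t$, the points $z_a$ are distinct, and the vectors $\beta_a\in\mathbb F_q^{w-1}$ are not all zero.

If this character is trivial on the conjugate with index $b$, then $\sum_a\beta_a\operatorname{inv}(z_a+b)=0$. In some coordinate, $\sum_a\beta_a/(z_a+b)$ is a non-zero rational function of $b$, and it has at most $m-1$ zeros. Allowing also for the $m$ values $b=z_a$, we find at most $2t$ such indices. ∎

**Proposition 4.5.** $\|P_{\mathcal F}P_{U_r}-\Pi\|\le C(t^2/q)^{1/6}$.

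*Proof.* Start from $x\in\Omega$ and apply independent uniform elements of $U_r$, $\mathcal F$, $U_r$ and $\mathcal F$, in this order.

1. After the first map, the first words of the $t$ rows are distinct, except with probability at most $\binom t2/q$. Indeed, if two rows differ in another word, their new first words have a uniform difference. Otherwise their first words were distinct and remain so.
2. Given this event, the second map makes all the remaining words independent and uniform.
3. The third map has $\alpha\ne0$, except with probability at most $1/q$. It then makes the first words independent and uniform, so they are distinct except with probability at most $\binom t2/q$.
4. When they are distinct, the fourth map makes the remaining words uniform and independent of them.

The resulting law is within $(2\binom t2+1)/q\le t^2/q$ of the uniform law on $\mathbb F_q^{t\times w}$, and hence of the uniform law on $\Omega$. Lemma 4.1(i) gives

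$$\|(P_{\mathcal F}P_{U_r})^2-\Pi\|\le2tq^{-1/2}.$$

Now apply Lemma 4.1(ii) with $m=2$. ∎

### 4.6 Proof of Theorem 2.2(ii)

Write $Y\approx Y'$ if $\|Y-Y'\|\le C(wt^2/q)^{1/10}$. Since $wt^2\le q$, each error in Propositions 4.2–4.5 is at most of this size. All the operators below are contractions, and $A$ and the projections are self-adjoint. With $Z=P_TP_{T'}MA$, we obtain

$$\begin{aligned}
AMA&\approx AP_TMP_TA=AZ&&\text{by Proposition 4.2,}\\
&\approx AP_{U_c}Z&&\text{by Proposition 4.3,}\\
&\approx AP_{\mathcal F}Z&&\text{by Proposition 4.4,}\\
&\approx AP_{\mathcal F}P_{U_r}Z&&\text{by Proposition 4.3,}\\
&\approx A\Pi Z=\Pi&&\text{by Proposition 4.5.}
\end{aligned}$$

After enlarging $C$, this says that $\|AMA-\Pi\|\le(Cwt^2/q)^{1/10}$. Substituting into (4.1) and using $|\Omega|\le q^{wt}$ proves the stated bound. If $Cwt^2\le\sqrt q$ and $r=40wt$, the bound is at most $q^{wt/2}q^{-wt}=q^{-wt/2}$. ∎

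## A Algebraic Geometry

**Theorem A.1** (cf. [9], [5, Section 2]). *The irreducible components of an affine set defined by $N$ equations of degree at most $D$ have degrees summing to at most $D^N$. The closure of a linear image of an irreducible variety has degree at most that of the variety. An irreducible variety over $k$ of dimension $m$ and degree $e$ has at most $eq^m$ points with coordinates in $\mathbb F_q$.*

**Theorem A.2** ([5, Theorem 7.1]). *Let $V$ be an absolutely irreducible affine variety defined over $\mathbb F_q$, of dimension $m>0$ and degree $e$. If $q>2(m+1)e^2$, then*
$$\big|\#V(\mathbb F_q)-q^m\big|\le(e-1)(e-2)q^{m-1/2}+5e^{13/3}q^{m-1}.$$

**Theorem A.3** (cf. [22, §§4.3, 4.5], [23, Chapters VI, VIII]). *Let $E\subseteq F$ be fields, and let $z$ be a tuple of indeterminates.*

*(i) If $E$ is separably closed in $F$, then $E(z)$ is separably closed in $F(z)$. The same holds with "algebraically closed" in place of "separably closed".*

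*(ii) If $F/E$ is finite and separable, every field between $E(z)$ and $F(z)$ equals $F_0(z)$ for some field $F_0$ between $E$ and $F$.*

*(iii) A dominant morphism $X\to Y$ of irreducible varieties has geometrically irreducible generic fibre if and only if $k(Y)$ is separably closed in $k(X)$.*

**Theorem A.4** (Kummer theory, cf. [23, VI, §8]). *Let $E\supseteq k$ be a field and let $p\nmid d$. Let $f_1,\dots,f_m$ be pairwise non-associate irreducible polynomials over $E$ in the variables $y$. Then*
$$E(y)[T_1,\dots,T_m]\big/(T_a^d-f_a:\ 1\le a\le m)$$
*is a field. It is Galois over $E(y)$ with group $\mu_d^m$.*

**Theorem A.5** (cf. [3]). *A Zariski closed submonoid of $GL_n(k)$ is a subgroup. A connected closed subgroup of $GL_2(k)$ without an invariant line contains $SL_2(k)$.*

## B Representations of $GL_2(\mathbb F_q)$

**Theorem B.1** (cf. [7, §5.2], [8]). *For $q\ge4$, every irreducible representation $\rho$ of $L=GL_2(\mathbb F_q)$ is either a character of the determinant or has degree at least $q-1$. By the Plancherel formula, every real function $\nu$ on $L$ satisfies*
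$$\Big\|\sum_g\nu(g)\rho(g)\Big\|^2\le\frac{|L|}{\deg\rho}\sum_g\nu(g)^2.$$

## References

[1] Albrecht, M., Grassi, L., Rechberger, C., Roy, A., and Tiessen, T. MiMC: Efficient encryption and cryptographic hashing with minimal multiplicative complexity. *ASIACRYPT 2016*.

[2] Beyne, T., Leander, G., and Schütt, I. Pairwise independence of AES-like block ciphers. Cryptology ePrint Archive, 2025.

[3] Borel, A. *Linear Algebraic Groups*, 2nd ed. Springer, 1991.

[4] Boussama, F., Fuchs, F., and Stelzer, R. Stationarity and geometric ergodicity of BEKK multivariate GARCH models. *Stochastic Process. Appl. 121* (2011), 2331–2360.

[5] Cafure, A., and Matera, G. Improved explicit estimates on the number of solutions of equations over a finite field. *Finite Fields Appl. 12* (2006), 155–185.

[6] Caprace, P.-E., and Kassabov, M. Tame automorphism groups with property (T) and alternating quotients. *Trans. Amer. Math. Soc. 376* (2023).

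[7] Fulton, W., and Harris, J. *Representation Theory*. Springer, 1991.

[8] Gowers, W. T. Quasirandom groups. *Combin. Probab. Comput. 17* (2008), 363–387.

[9] Heintz, J. Definability and fast quantifier elimination in algebraically closed fields. *Theoret. Comput. Sci. 24* (1983), 239–277.

[10] Hoory, S., Magen, A., Myers, S., and Rackoff, C. Simple permutations mix well. *Theoret. Comput. Sci. 348* (2005), 251–261.

[11] Hrushovski, E., and Pillay, A. Definable subgroups of algebraic groups over finite fields. *J. Reine Angew. Math. 462* (1995), 69–91.

[12] Jain, V., Liu, T., Mizgerd, C., Pelecanos, A., Tessaro, S., and Vaikuntanathan, V. How fast does the inverse walk approximate a random permutation? Cryptology ePrint Archive.

[13] Kaplan, E., Naor, M., and Reingold, O. Derandomized constructions of $k$-wise (almost) independent permutations. *Algorithmica 55* (2009), 113–133.

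[14] Kassabov, M. Symmetric groups and expander graphs. *Invent. Math. 170* (2007), 327–354.

[15] Liu, T., Pelecanos, A., Tessaro, S., and Vaikuntanathan, V. Layout graphs, random walks and the $t$-wise independence of SPN block ciphers. *CRYPTO 2023*.

[16] Liu, T., Tessaro, S., and Vaikuntanathan, V. The $t$-wise independence of substitution-permutation networks. *CRYPTO 2021*.

[17] Luby, M., and Rackoff, C. How to construct pseudorandom permutations from pseudorandom functions. *SIAM J. Comput. 17* (1988), 373–386.

[18] Miles, E., and Viola, E. Substitution-permutation networks, pseudorandom functions, and natural proofs. *J. ACM 62* (2015).

[19] Mokkadem, A. Propriétés de mélange des processus autorégressifs polynomiaux. *Ann. Inst. H. Poincaré Probab. Statist. 26* (1990), 219–260.

[20] Naor, M., and Reingold, O. On the construction of pseudorandom permutations: Luby–Rackoff revisited. *J. Cryptology 12* (1999), 29–66.

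[21] Sarnak, P., and Xue, X. Bounds for multiplicities of automorphic representations. *Duke Math. J. 64* (1991), 207–227.

[22] Grothendieck, A. Éléments de géométrie algébrique IV, seconde partie. *Publ. Math. IHÉS 24* (1965).

[23] Lang, S. *Algebra*, rev. 3rd ed. Springer, 2002.
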